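\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{{\mathcal{M}_{n,k}}}
\newcommand{\G}{{\mathcal{G}_{n,k}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothness of critical points for the $k$-plane transform]{A short proof of smoothness and decay for\\ critical points of $k$-plane transform inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-plane transform satisfies a one-parameter family of $L^p$-$L^q$ inequalities. Flock proved that if $q-1$ and $\frac1{p-1}$ are integers, then every real $L^p$ solution of the associated Euler-Lagrange equation is smooth, with bounded derivatives, and that its derivatives of all orders lie in a single weighted $L^p$ space.

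We give a short proof of this theorem. Smoothness comes from one application of the implicit function theorem in $L^p$ to the translates of the solution. Decay comes from iterating a scalar inequality. No weighted norm inequality or fractional Leibniz rule is used. The argument also shows that the solutions are real analytic.
\end{abstract}

\maketitle

\section{Introduction}

When the extremizers of an inequality cannot be written down, one can still hope to read their qualitative properties from the Euler-Lagrange equation. This paper concerns that question for the $k$-plane transform, which integrates a function on $\R^n$ over affine planes of dimension $k$. The case $k=n-1$ is the Radon transform.

Work of Oberlin and Stein \cite{OS82}, Drury \cite{D84} and Christ \cite{C84}, among others, shows that the transform maps $L^p$ to $L^q$ for $1\le q\le n+1$ and $p=\frac{nq}{n-k+kq}$. Extremizers have been identified for $q=2$ and $q=n+1$ \cite{BL97,C14,D14,F16}. For other exponents Flock \cite{F25} obtained the following regularity result. It refers to inequality \eqref{LpLq} below, and $D^s$ is the Fourier multiplier with symbol $|\xi|^s$.

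\begin{thm}[Flock]\label{thm:ext}
Suppose that $1<q\le n+1$, that $p=\frac{nq}{n-k+kq}$, and that $q-1$ and $\frac1{p-1}$ are integers. Then every extremizer $f$ of \eqref{LpLq} is smooth, with bounded partial derivatives of all orders. Moreover there is $\delta>0$ such that $(1+|x|^2)^\delta D^sf\in L^p(\R^n)$ for every $s\ge0$.
\end{thm}

This is a consequence of the main theorem of \cite{F25}, stated below as Theorem \ref{main}, which covers all real solutions of the Euler-Lagrange equation. Our purpose is to give a simpler proof of that theorem.

The equation is critical for scaling, so a direct bootstrap gains nothing. Flock overcomes this by the method that Christ and Xue \cite{CX} devised for convolution with the paraboloid. Weighted inequalities and a contraction argument on a scale of weighted spaces first give extra decay. The decay then compensates for losses in an a priori estimate for mollified fractional derivatives. That estimate rests on a weighted Kato-Ponce inequality, uniform in the mollification, which is proved by weighted Littlewood-Paley theory.

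Here smoothness and decay are proved independently of each other, both in unweighted $L^p$. For smoothness, we show that the linearization of the equation at a solution $f$ has small norm on high frequencies. By the implicit function theorem, every solution near $f$ is then a smooth function of its own low-frequency part. The small translates of $f$ are such solutions, and their low-frequency parts depend smoothly on the translation. This gives all derivatives at once. For decay, we let $e(t)$ be the $L^p$ norm of the part of $|f|$ that exceeds $tW$, where $W$ is an explicit decaying function. The equation gives $e(At^N)\le Ae(t)^N$ with $N>1$, and this forces $e$ to decay like a power. A standard pointwise interpolation inequality combines the two conclusions.

Several of these ideas have precedents. Proving regularity by applying the implicit function theorem to a symmetry parameter is known as Angenent's trick \cite{A90}. Solving for high modes in terms of low modes is a Lyapunov-Schmidt reduction, and was used to prove regularity on attractors by Hale and Raugel \cite{HR03}. The closest argument we know for a sharp inequality is that of Tang and Xu \cite[Lemma 3.3]{TX26}. They obtain one derivative for critical points of a Fourier extension inequality from compactness of the linearization and rotation invariance. Hundertmark and Lee \cite{HL09} derived decay of solitons from a superlinear inequality for their tails. Our function $W$ is the reciprocal of the weight in \cite{F25}, and the idea of exploiting such a function comes from \cite{CX}. The smoothing estimate we use is a version of one due to Strichartz \cite{S81}, and is also an ingredient of \cite{F25}. For smoothness results in neighboring problems, see \cite{OQ21,T23}.

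\subsection*{Definitions and Notations}
Let $n\ge2$ and $1\le k\le n-1$. The Grassmannian $\G$ of $k$-dimensional subspaces of $\R^n$ carries its rotation-invariant probability measure $d\theta$. An affine $k$-plane is a pair $(\theta,y)$ with $\theta\in\G$ and $y\in\theta^\perp$. The space $\M$ of such pairs carries the measure $dy\,d\theta$. With $\pi_\theta$ the orthogonal projection onto $\theta^\perp$, the transform and its adjoint are
\[
Tf(\theta,y)=\int_\theta f(y+z)\,dz,\qquad T^*g(x)=\int_{\G}g(\theta,\pi_\theta x)\,d\theta .
\]
Christ's theorem \cite{C84} and its dual state that, for $1\le q\le n+1$ and $p=\frac{nq}{n-k+kq}$,
\begin{equation}\label{LpLq}
\|Tf\|_{L^q(\M)}\le C\|f\|_{L^p(\R^n)},\qquad \|T^*g\|_{L^{p'}(\R^n)}\le C\|g\|_{L^{q'}(\M)} .
\end{equation}
An \emph{extremizer} is a nonzero $f\in L^p$ that maximizes $\|Tf\|_q/\|f\|_p$. For $q>1$, the nonnegative critical points of this ratio satisfy, for some $\lambda$, the Euler-Lagrange equation
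\begin{equation}\label{EL}
f=\lambda S(f),\qquad S(f)=\big(T^*[(Tf)^a]\big)^b,\qquad a=q-1,\quad b=\tfrac1{p-1}.
\end{equation}
When $a$ and $b$ are integers, \eqref{EL} makes sense for $f$ of either sign.

We will use twice the identity
\begin{equation}\label{polar}
\int_{\mathcal G_{n,m}}\int_\omega F(z)\,dz\,d\omega=c_{n,m}\int_{\R^n}F(z)\,|z|^{m-n}\,dz,\qquad F\ge0,\quad 1\le m\le n-1.
\end{equation}
It follows from polar coordinates in $\omega$, since the average over $\omega$ of the surface measures on the unit spheres of $\omega$ is rotation invariant.

\subsection*{Results}

\begin{thm}[Flock]\label{main}
Suppose that $1<q\le n+1$, that $p=\frac{nq}{n-k+kq}$, and that $q-1$ and $\frac1{p-1}$ are integers. Let $\lambda\in\R$, and let $f\in L^p(\R^n)$ be a real-valued solution of \eqref{EL}. Then $f\in C^\infty$ and every partial derivative of $f$ is bounded. Moreover there is $\delta>0$ such that
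\[
(1+|x|^2)^\delta D^sf\in L^p(\R^n)\quad\text{and}\quad (1+|x|^2)^\delta \partial^\alpha f\in L^p(\R^n)
\]
for every $s\ge0$ and every multi-index $\alpha$.
\end{thm}

Apart from \eqref{LpLq}, the proof uses only textbook results. The main ones are the theorems of Plancherel and Riesz-Thorin, the implicit function theorem in Banach spaces, the Sobolev embedding, and the unweighted Hardy-Littlewood maximal theorem. Theorem \ref{thm:ext} is deduced in Section \ref{sec:end}, which also treats complex solutions and analyticity.

\subsection*{Notation}
From now on $p$ and $q$ are as in Theorem \ref{main}, and $N=ab$. Then $1<p<q$, so $N\ge2$, and $b\ge1$, so $p\le2$. The exponents satisfy
\begin{equation}\label{exponents}
aq'=q,\qquad bp=p',\qquad p'(n-k)=nq'=n+\frac na,\qquad b(n-k)=k+\frac na .
\end{equation}
We write $\br x=(1+|x|^2)^{1/2}$ and $\tau_hf(x)=f(x+h)$. Constants $C$ may change from line to line, and may depend on the solution $f$ and on $\lambda$.

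\section{A comparison function}

Let $W(x)=\br x^{-b(n-k)}$. By \eqref{exponents}, $W^p=\br x^{-n-n/a}$. Hence $W\in L^p$, and
\begin{equation}\label{Wtail}
\|W\|_{L^p(|x|>R)}\le CR^{-\kappa},\qquad \kappa=\frac{n}{ap}>0 .
\end{equation}
It is known that $S(W)$ is a multiple of $W$ (see \cite[Lemma 2.1]{F25}, which relies on \cite{R04}). We need only an upper bound, which has a quick proof.

\begin{lem}\label{lem:W}
$S(W)\le CW$.
\end{lem}

\begin{proof}
Since $b(n-k)=k+n/a$, scaling gives
\[
TW(\theta,y)=\int_{\R^k}\big(\br y^2+|z|^2\big)^{-(k+n/a)/2}\,dz=c\br y^{-n/a}.
\]
So $(TW)^a$ is a multiple of $g=\br y^{-n}$, and $g\in L^1(\M)$ because $n>n-k$. The function $T^*g$ is radial, nonincreasing in $|x|$, and at most $1$. If $B$ is the ball of radius $|x|$ about the origin, it follows that
\[
|B|\,T^*g(x)\le\int_BT^*g=\int_{\M}g\,T\one_B\le C|x|^k\|g\|_1 .
\]
Thus $T^*g\le C\br x^{k-n}$. Raising this to the power $b$ proves the lemma.
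\end{proof}

\section{Smoothing}

Fix a real radial function $\chi\in C_c^\infty(\R^n)$ that equals $1$ for $|\xi|\le1$. Let $P_\eps$ be the Fourier multiplier with symbol $\chi(\eps\xi)$, and let $Q_\eps=I-P_\eps$. Then $P_\eps$ is convolution with a real Schwartz function $\rho_\eps$ whose $L^1$ norm does not depend on $\eps$. In particular the operators $Q_\eps$ are uniformly bounded on $L^1$ and on $L^p$.

\begin{lem}[cf.\ \cite{S81}]\label{lem:smoothing}
$\|TQ_\eps v\|_{L^p(\M)}\le C\eps^{k/p'}\|v\|_{L^p(\R^n)}$ for all $\eps>0$.
\end{lem}

\begin{proof}
Fubini's theorem gives $\|TQ_\eps v\|_1\le\|Q_\eps v\|_1\le C\|v\|_1$. If $v$ is a Schwartz function, it also shows that the Fourier transform of $Tv(\theta,\cdot)$ is the restriction of $\hat v$ to $\theta^\perp$. By Plancherel's theorem and \eqref{polar} with $m=n-k$,
\[
\|TQ_\eps v\|_2^2=c\int_{\R^n}|1-\chi(\eps\xi)|^2\,|\hat v(\xi)|^2\,|\xi|^{-k}\,d\xi\le C\eps^k\|v\|_2^2 .
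\]
Since $1<p\le2$, the Riesz-Thorin theorem gives the result.
\end{proof}

\section{Multilinear Bounds}

By H\"older's inequality and \eqref{exponents}, a product of $a$ functions in $L^q$ lies in $L^{q'}$, and a product of $b$ functions in $L^{p'}$ lies in $L^p$. So \eqref{LpLq} shows that $S$ is the restriction to the diagonal of a bounded $N$-linear map from $(L^p)^N$ to $L^p$. Consequently $S:L^p\to L^p$ is a $C^\infty$ map, with
\begin{equation}\label{Sbound}
\|S(u)\|_p\le C\|u\|_p^N
\end{equation}
and derivative
\[
S'(u)v=N\big(T^*[(Tu)^a]\big)^{b-1}\,T^*\big[(Tu)^{a-1}Tv\big].
\]
Also $S\circ\tau_h=\tau_h\circ S$, because $T\tau_hu(\theta,y)=Tu(\theta,y+\pi_\theta h)$.

\begin{prop}\label{prop:small}
For each $u\in L^p(\R^n)$, $\|S'(u)Q_\eps\|_{L^p\to L^p}\to0$ as $\eps\to0$.
\end{prop}

The proof uses the following elementary fact. A subset of $\M$ is called bounded if $|y|$ is bounded on it; such a set has finite measure.

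\begin{lem}\label{lem:mult}
Let the underlying space be $\R^n$ or $\M$. Let $1\le t<r<\infty$, and let $\phi\in L^\ell$, where $\frac1\ell=\frac1t-\frac1r$. If $g_j$ is bounded in $L^r$ and tends to $0$ in $L^1(E)$ for every bounded set $E$, then $\phi g_j\to0$ in $L^t$.
\end{lem}

\begin{proof}
We have $\sup_j\|\phi g_j\|_t\le C\|\phi\|_\ell$ and $\ell<\infty$. By density we may therefore assume that $\phi$ is bounded and vanishes outside a bounded set $E$. Then use $\|g_j\|_{L^t(E)}\le\|g_j\|_{L^1(E)}^{\vartheta}\|g_j\|_r^{1-\vartheta}$, where $\vartheta>0$ because $t<r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Take any $\eps_j\to0$ and any $v_j$ with $\|v_j\|_p\le1$, and put $g_j=|TQ_{\eps_j}v_j|$. This sequence is bounded in $L^q(\M)$ by \eqref{LpLq}, and tends to $0$ in $L^p(\M)$ by Lemma \ref{lem:smoothing}. With $U=T|u|\in L^q$ and $G=T^*(U^a)\in L^{p'}$, we have
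\begin{equation}\label{pointwise}
|S'(u)Q_{\eps_j}v_j|\le N\,G^{b-1}\,T^*(U^{a-1}g_j).
\end{equation}
It suffices to show that the right side tends to $0$ in $L^p$.

Suppose that $a\ge2$. Lemma \ref{lem:mult} with $\phi=U^{a-1}$, $r=q$ and $t=q'$ gives $U^{a-1}g_j\to0$ in $L^{q'}$. Hence $T^*(U^{a-1}g_j)\to0$ in $L^{p'}$, and H\"older's inequality completes this case.

Suppose that $a=1$. Then $q=q'=2$ and $b=N\ge2$. The sequence $T^*g_j$ is bounded in $L^{p'}$, and for each ball $B$,
\[
\int_BT^*g_j=\int_{\M}g_j\,T\one_B\le\|g_j\|_p\|T\one_B\|_{p'}\to0,
\]
since $T\one_B$ is bounded and has bounded support. Now apply Lemma \ref{lem:mult} to $T^*g_j$, with $\phi=G^{b-1}$, $r=p'$ and $t=p$.
\end{proof}

\section{Extra Decay}

\begin{prop}\label{prop:decay}
If $f\in L^p$ solves \eqref{EL}, then there is $\sigma>0$ such that
\[
\|f\|_{L^p(|x|>R)}\le CR^{-\sigma}\qquad\text{for all }R\ge1.
\]
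\end{prop}

For $t>0$, define
\[
f_t=\max(|f|-tW,0),\qquad e(t)=\|f_t\|_p .
\]
The proposition is a consequence of the next lemma.

\begin{lem}\label{lem:excess}
There is $\gamma>0$ such that $e(t)\le Ct^{-\gamma}$ for all $t\ge1$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Since $|f|\le tW+f_t$, the bound \eqref{Wtail} and Lemma \ref{lem:excess} give $\|f\|_{L^p(|x|>R)}\le CtR^{-\kappa}+Ct^{-\gamma}$. Take $t=R^{\kappa/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:excess}]
The function $e$ is nonincreasing and bounded by $\|f\|_p$. It tends to $0$ at infinity by dominated convergence, as $W>0$.

On nonnegative functions $S$ is monotone and homogeneous of degree $N$. It also satisfies $S(u+v)\le CS(u)+CS(v)$ there, as one sees by applying $(x+y)^m\le2^m(x^m+y^m)$ with $m=a$ and then with $m=b$. So the equation and Lemma \ref{lem:W} give
\[
|f|\le|\lambda|\,S(tW+f_t)\le Ct^NW+CS(f_t).
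\]
Together with \eqref{Sbound}, this shows that for some constant $A>0$,
\[
e(At^N)\le A\,e(t)^N\qquad\text{for all }t>0.
\]
To remove the constant, put $K=A^{1/(N-1)}$ and $E(t)=Ke(t/K)$. The inequality becomes
\[
E(t^N)\le E(t)^N .
\]
Choose $t_0>1$ with $E(t_0)\le\frac12$, and define $\gamma>0$ by $t_0^{N\gamma}=2$. Any $t\ge t_0$ satisfies $t_0^{N^j}\le t<t_0^{N^{j+1}}$ for some integer $j\ge0$, and then
\[
E(t)\le E\big(t_0^{N^j}\big)\le 2^{-N^j}=\big(t_0^{N^{j+1}}\big)^{-\gamma}\le t^{-\gamma}.\qedhere
\]
\end{proof}

\section{Translates of a solution}

We recall the implicit function theorem \cite[Chapter XIV]{L93}. Let $X$ be a Banach space and let $F:X\times X\to X$ be $C^\infty$. Suppose that $F(u_0,v_0)=0$ and that $\partial_uF(u_0,v_0)$ is invertible. Then there are neighborhoods $\mathcal U$ of $u_0$ and $\mathcal V$ of $v_0$, and a $C^\infty$ map $\Psi:\mathcal V\to\mathcal U$, such that the zeros of $F$ in $\mathcal U\times\mathcal V$ are exactly the points $(\Psi(v),v)$.

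\begin{prop}\label{prop:smooth}
If $f\in L^p$ is a real-valued solution of \eqref{EL}, then $\partial^\alpha f\in L^p$ for every multi-index $\alpha$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:small} we can fix $\eps$ so that $\|\lambda S'(f)Q_\eps\|_{L^p\to L^p}<1$. On the real space $X=L^p(\R^n)$, define
\[
F(u,v)=u-\lambda S(v+Q_\eps u).
\]
Since $P_\eps+Q_\eps=I$, every solution $u$ of \eqref{EL} satisfies $F(u,P_\eps u)=0$. The operator $\partial_uF(f,P_\eps f)=I-\lambda S'(f)Q_\eps$ is invertible by a Neumann series. Let $\Psi$ be the implicit function at $(f,P_\eps f)$.

Each translate $\tau_hf$ solves \eqref{EL}, and $\tau_hf\to f$ in $L^p$ as $h\to0$. Therefore, for all small $h$,
\begin{equation}\label{orbit}
\tau_hf=\Psi(P_\eps\tau_hf)=\Psi\big((\tau_h\rho_\eps)*f\big).
\end{equation}
As $\rho_\eps$ is a Schwartz function, $h\mapsto\tau_h\rho_\eps$ is a $C^\infty$ map into $L^1$. By Young's inequality and \eqref{orbit}, $h\mapsto\tau_hf$ is a $C^\infty$ map from a neighborhood of $0$ into $L^p$. Pairing with test functions identifies its derivative $\partial_h^\alpha$ at $h=0$ with the distribution $\partial^\alpha f$, which thus lies in $L^p$.
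\end{proof}

\section{Conclusion of Proof}\label{sec:end}

It remains to pass the decay of $f$ to its derivatives, with a weight that does not depend on their order. Let $M$ be the centered Hardy-Littlewood maximal operator. The following is a standard inequality in the spirit of Hedberg \cite{H72}; we prove it after completing the main argument.

\begin{lem}\label{lem:interp}
Let $s>0$, and let $L$ be either $D^s$ or a derivative $\partial^\alpha$ with $|\alpha|=s$. Let $m>s$ be an integer. If $f$ and $\Delta^mf$ belong to $L^p$, then almost everywhere
\[
|Lf|\le C_{L,m}\Big(Mf+(Mf)^{1/2}(M\Delta^mf)^{1/2}\Big).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:smooth} and the Sobolev embedding, $f$ agrees almost everywhere with a $C^\infty$ function whose partial derivatives are all bounded.

Next we check that $Mf$ decays. For $R\ge4$, split $f=f'+f''$, where $f'$ is the restriction of $f$ to the ball $|x|\le\sqrt R$. If $|x|>R$, then
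\[
Mf'(x)\le C|x|^{-n}\|f'\|_1\le C|x|^{-n}R^{n/(2p')}.
\]
The maximal theorem and Proposition \ref{prop:decay} give $\|Mf''\|_p\le CR^{-\sigma/2}$. Hence
\[
\|Mf\|_{L^p(|x|>R)}\le CR^{-n/(2p')}+CR^{-\sigma/2}.
\]
Summing over dyadic annuli, we find $\delta>0$ such that $\br x^{4\delta}Mf\in L^p$.

Since $|f|\le Mf$, this settles the case of order zero. For $L$ and $m$ as in Lemma \ref{lem:interp}, the Cauchy-Schwarz inequality gives
\[
\|\br x^{2\delta}Lf\|_p\le C\|\br x^{2\delta}Mf\|_p+C\|\br x^{4\delta}Mf\|_p^{1/2}\,\|M\Delta^mf\|_p^{1/2}.
\]
The right side is finite by Proposition \ref{prop:smooth} and the maximal theorem. The number $\delta$ does not depend on $L$, so the theorem is proved.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
Let $\mu$ be the symbol of $L$. Put $\beta(\xi)=\chi(\xi)-\chi(2\xi)$, and let $L_j$ be the multiplier with symbol $\mu(\xi)\beta(2^{-j}\xi)$. Since $p\le2$ we have $\hat f\in L^{p'}$, so dominated convergence gives $Lf=\sum_{j\in\Z}L_jf$ as tempered distributions.

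Both $\mu\beta$ and $|\xi|^{-2m}\mu\beta$ are smooth and compactly supported. Convolution with the $L^1$-normalized dilates of a Schwartz function is dominated by a multiple of $M$ \cite[Chapter III, \S2]{St70}. As $\mu$ is homogeneous of degree $s$, we get
\[
|L_jf|\le C2^{js}Mf\qquad\text{and}\qquad|L_jf|\le C2^{j(s-2m)}M\Delta^mf .
\]
For $j\le0$ use the first bound. For $j>0$ use the geometric mean of the two, which carries the factor $2^{j(s-m)}$. The series then converges absolutely in $L^p$, and its sum obeys the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $f$ be an extremizer, possibly complex-valued. Since $|Tf|\le T|f|$, the function $|f|$ is an extremizer too, and $|Tf|=T|f|$ almost everywhere. Thus $|f|$ solves \eqref{EL}, and Theorem \ref{main} applies to it.

To see that $f$ is a constant multiple of $|f|$, put $H(x,x')=|f(x)f(x')|-\operatorname{Re}\big(f(x)\overline{f(x')}\big)\ge0$. By Tonelli's theorem and \eqref{polar} with $m=k$,
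\[
0=\int_{\M}\big((T|f|)^2-|Tf|^2\big)=c\int_{\R^n}\int_{\R^n}H(x,x+z)\,|z|^{k-n}\,dz\,dx .
\]
So $H=0$ almost everywhere, which means that $f$ has constant argument.
\end{proof}

\begin{rmk}
The proof also gives the extension to complex solutions noted in \cite{F25}. Let $a$ and $b$ be odd, and read $z^a$ and $z^b$ in \eqref{EL} as $z|z|^{a-1}$ and $z|z|^{b-1}$. Then $S$ is a bounded polynomial map on $L^p(\R^n;\C)$, regarded as a real Banach space. The bounds \eqref{pointwise} and $|S(f)|\le S(|f|)$ still hold, so the argument is unchanged.
\end{rmk}

\begin{rmk}
The solutions in Theorem \ref{main} are real analytic. Indeed $F$ is a polynomial map, so $\Psi$ is analytic. The map $h\mapsto\tau_h\rho_\eps\in L^1$ is analytic by Bernstein's inequality, because $\hat\rho_\eps$ has compact support. By \eqref{orbit}, $h\mapsto\tau_hf\in L^p$ is analytic near $0$, whence $\|\partial^\alpha f\|_p\le C^{|\alpha|+1}|\alpha|!$. The Sobolev embedding gives a bound of the same form in $L^\infty$.
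\end{rmk}

\end{document}
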